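\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\intz}{\mathbb{Z}}
\newcommand{\sings}{\mathfrak{S}}
\newcommand{\avg}{\mathbb{E}}

\begin{document}

\title[A Short Proof of the Baier--Zhao Theorem]{A Short Proof of the Baier--Zhao Theorem on Primes in Quadratic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baier and Zhao on the primes $n^2+k$ on average over $k$. It needs no circle method, large sieve or information on primes in short intervals. The only deep results quoted are the theorems of Siegel and Siegel--Walfisz.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Dirichlet's theorem tells us which linear polynomials take infinitely many prime values. For the quadratic polynomials $n^2+k$ with $k\geq 1$, we have only the prediction of G. H. Hardy and J. E. Littlewood \cite{HL} that
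\begin{equation}\label{conj}
\sum_{n\leq x}\Lambda(n^2+k)\sim \sings(k)x,
\qquad
\sings(k)=\prod_{p>2}\left(1-\frac{\left(\frac{-k}{p}\right)}{p-1}\right).
\end{equation}
Here $\Lambda$ is the von Mangoldt function, and the primes in the product are taken in increasing order. S. Baier and L. Zhao \cite{BZ1} showed that \eqref{conj} is true in mean square over square-free $k$. The purpose of this note is to give a simpler proof of their theorem. We shall not need to assume that $k$ is square-free.

\begin{theorem}
Let $A,B>0$. If $x\geq 2$ and $x^2(\log x)^{-A}\leq y\leq x^2$, then
\begin{equation}\label{main}
\sum_{k\leq y}\left|\sum_{n\leq x}\Lambda(n^2+k)-\sings(k)x\right|^2\ll \frac{yx^2}{(\log x)^B}.
\end{equation}
\end{theorem}

Using \eqref{main} with $2B+C$ in place of $B$, we obtain the usual consequence.

\begin{corollary}
Let $A,B,C>0$, and let $x$ and $y$ be as above. Then all but $O(y(\log x)^{-C})$ of the natural numbers $k\leq y$ satisfy
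\[
\sum_{n\leq x}\Lambda(n^2+k)=\sings(k)x+O\left(x(\log x)^{-B}\right).
\]
\end{corollary}

The proof in \cite{BZ1} uses the circle method, with Weyl's inequality, Gallagher's lemma and a theorem of Wolke and Mikawa on primes in almost all short intervals. The tail of the singular series is cut into several ranges, which require the P\'olya--Vinogradov inequality, Heath-Brown's large sieve for real characters, the classical large sieve and an estimate of Siegel--Walfisz type. S. Hua and S. Xie \cite{HX} have recently reworked and extended this proof. In \cite{BZ2}, Baier and Zhao reached shorter averages over all $k$ by the dispersion method, using the large sieve, primes in short intervals and their earlier treatment of the tail. N. H. Zhou \cite{Zh} proved \eqref{main} in a wider range of $y$ by the circle method, quoting for the tail K. Kawada's work on Dedekind zeta functions. Still shorter averages are treated in \cite{GMPP}, and the companion problem of a prime plus a square was studied by R. J. Miech \cite{Mi}. Thus the novelty here lies in the proof and not in the statement.

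We write $\Lambda=\Lambda_R+F$, where $\Lambda_R$ is a sum of periodic functions. Summing $\Lambda_R$ over $n^2+k$ gives the beginning of the singular series at once. Two observations then replace the machinery listed above.

The first concerns the tail $\Phi(k)$ of the singular series. After multiplication by the value at $1$ of the associated $L$-function, it becomes, up to a small error, a character sum of length $x^{3/2}$. This is shorter than the average over $k$, so its second moment can be estimated by opening the square. Siegel's theorem allows us to remove the multiplier. The factorization behind this appears in the introduction of \cite{BZ1}, where it serves to bound $\sings(k)$ from below. Multiplying an $L$-function by a truncation of its approximate inverse is the familiar device of mollification.

The second is that \emph{any} function with small sums over all arithmetic progressions has small sums over almost all the progressions $n^2+k$ (Lemma~\ref{quadratic}). This follows from two applications of Cauchy's inequality and the solution of a linear equation in two integers. The Siegel--Walfisz theorem shows that $F$ is such a function.

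The model $\Lambda_R$ is the truncated Ramanujan expansion used by D. R. Heath-Brown \cite{HB}. The plan of subtracting a model and appealing to equidistribution in progressions is followed by T. Browning, E. Sofos and J. Ter\"av\"ainen \cite{BST}, who average over at least two coefficients of the polynomial. The proof of Lemma~\ref{quadratic} begins with van der Corput's shift, as does the Fourier-free proof of the Furstenberg--S\'ark\"ozy theorem by B. Green, T. Tao and T. Ziegler \cite{GTZ}. Its last step is a simple case of the idea of concatenation, for which see S. Peluse and S. Prendiville \cite{PP}.

Our notation is as follows.

\smallskip
\noindent The letter $p$ denotes a prime, and $e(z)=e^{2\pi iz}$.\newline
$\mu$, $\varphi$ and $\tau$ are the M\"obius, Euler and divisor functions.\newline
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and norm of the real space $\ell^2(\intz)$.\newline
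$\varepsilon$ is an arbitrarily small positive number, which may change from line to line.\newline
Implied constants depend at most on $\varepsilon$ and the exponents $A,B,C$.

\section{Preliminary Lemmas}

The first two lemmas are the classical results that we take for granted.

\begin{lemma}[Mertens, Siegel]\label{siegel}
If $\chi$ is a real non-principal character modulo $q$, primitive or not, then
\[
L(1,\chi)=\sum_{n=1}^{\infty}\frac{\chi(n)}{n}=\prod_p\left(1-\frac{\chi(p)}{p}\right)^{-1}\gg q^{-\varepsilon}.
\]
\end{lemma}

\begin{proof}
See Theorems 4.11 and 11.14 of \cite{MV}.
\end{proof}

\begin{lemma}[Siegel--Walfisz]\label{sw}
Let $C>0$. For $N\geq 3$, $0\leq t\leq N$, $1\leq d\leq(\log N)^C$ and any integer $a$,
\[
\sum_{\substack{m\leq t\\ m\equiv a\bmod d}}\Lambda(m)=\mathbf{1}_{(a,d)=1}\frac{t}{\varphi(d)}+O\left(\frac{N}{(\log N)^C}\right).
\]
\end{lemma}

\begin{proof}
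See Corollary 11.19 of \cite{MV}. The cases $t\leq\sqrt N$ and $(a,d)>1$ are trivial.
\end{proof}

We also need a weak form of the P\'olya--Vinogradov inequality, and we include its short proof.

\begin{lemma}\label{pv}
If $\chi$ is a non-principal character modulo $q$, then $\sum_{n\leq t}\chi(n)\ll q^{1/2+\varepsilon}$ for all $t$.
\end{lemma}

\begin{proof}
Put $G(b)=\sum_{a\bmod q}\chi(a)e(ab/q)$. Then $G(0)=0$ and $\sum_{b\bmod q}|G(b)|^2=q\varphi(q)$. Multiplying $b$ by a unit modulo $q$ does not change $|G(b)|$, and this produces $\varphi(q/(b,q))\geq\varphi(q)/(b,q)$ residue classes. Hence $|G(b)|^2\leq q\,(b,q)$. Summing $\chi(n)=q^{-1}\sum_{b\bmod q}G(b)e(-bn/q)$ over $n\leq t$ gives
\[
\sum_{n\leq t}\chi(n)\ll\sum_{0<|b|\leq q/2}\frac{|G(b)|}{|b|}\ll\sqrt q\sum_{b\leq q}\frac{(b,q)}{b}\ll\sqrt q\,\tau(q)\log q. \qedhere
\]
\end{proof}

\section{The Model and the Singular Series}

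From now on $x$ is large, as we may assume, and
\[
R=x^{1/4},\qquad N=2x^2.
\]
For $k\geq1$, let $\chi_k(n)$ be the Jacobi symbol $\left(\frac{-k}{n}\right)$ if $n\geq 1$ is odd, and $0$ if $n$ is even. By quadratic reciprocity, $\chi_k$ is a real character modulo $4k$. It is non-principal because $\chi_k(4k-1)=-1$.

We define
\[
\lambda_p(m)=\begin{cases}-1&\text{if }p\mid m,\\ 1/(p-1)&\text{if }p\nmid m,\end{cases}
\qquad
\lambda_q=\mu^2(q)\prod_{p\mid q}\lambda_p,
\qquad
\Lambda_R=\sum_{q\leq R}\lambda_q,
\]
and we let $F$ equal $\Lambda-\Lambda_R$ on $[1,N]$ and $0$ elsewhere. Note that $|\lambda_p|\leq 1$, that $\lambda_p$ has mean $0$ over a period, and that $\lambda_p^2$ has mean $1/(p-1)$.

All our computations with $\Lambda_R$ rest on one consequence of the Chinese remainder theorem. If $q$ is square-free and, for each $p\mid q$, the function $\theta_p$ has period $p$, mean $M_p$ and absolute value at most $1$, then
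\begin{equation}\label{crt}
\sum_{n\leq t}\prod_{p\mid q}\theta_p(n)=t\prod_{p\mid q}M_p+O(q).
\end{equation}

The congruence $n^2+k\equiv0\pmod p$ has $\rho=1+\chi_k(p)$ solutions, also when $p=2$. So $n\mapsto\lambda_p(n^2+k)$ has mean
\[
\frac1p\left(-\rho+\frac{p-\rho}{p-1}\right)=-\frac{\chi_k(p)}{p-1},
\]
and \eqref{crt} gives
\[
\sum_{n\leq x}\Lambda_R(n^2+k)=\sings_R(k)x+O(R^2),
\qquad\text{where}\quad
\sings_R(k)=\sum_{q\leq R}\frac{\mu(q)\chi_k(q)}{\varphi(q)}.
\]
Setting $\Phi(k)=\sings(k)-\sings_R(k)$, we conclude that, for $1\leq k\leq x^2$,
\begin{equation}\label{split}
\sum_{n\leq x}\Lambda(n^2+k)-\sings(k)x=\sum_{n\leq x}F(n^2+k)-x\Phi(k)+O(x^{1/2}).
\end{equation}

\section{The Second Moment of $\Phi(k)$}

\begin{lemma}\label{tail}
We have $\sum_{k\leq x^2}|\Phi(k)|^2\ll x^{7/4+\varepsilon}$.
\end{lemma}

\begin{proof}
Let $k\leq x^2$, $\chi=\chi_k$ and $U=x^{3/2}$. Multiplying the Euler products, we find
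\begin{equation}\label{full}
L(1,\chi)\sings(k)=\prod_p\left(1-\frac1{p-1}\sum_{j\geq1}\frac{\chi(p^j)}{p^j}\right)=\sum_{n=1}^\infty\frac{g(n)\chi(n)}{n},
\end{equation}
where
\[
g(n)=\prod_{p\mid n}\frac{-1}{p-1}=\sum_{q\mid n}\frac{\mu(q)q}{\varphi(q)}.
\]
The series $\sum_n|g(n)|n^{-1/2}$ converges, since its Euler factors are $1+O(p^{-3/2})$. Hence the terms with $n>U$ contribute $O(U^{-1/2})$ to \eqref{full}.

By Lemma~\ref{pv} and partial summation,
\[
L(1,\chi)=\sum_{l\leq U/q}\frac{\chi(l)}{l}+O\left(\frac{qx^{1+\varepsilon}}{U}\right).
\]
We multiply this by $\mu(q)\chi(q)/\varphi(q)$, sum over $q\leq R$ and put $n=ql$. The result is
\begin{equation}\label{partial}
L(1,\chi)\sings_R(k)=\sum_{n\leq U}\frac{\chi(n)}{n}\sum_{\substack{q\mid n\\ q\leq R}}\frac{\mu(q)q}{\varphi(q)}+O(x^{-1/4+\varepsilon}).
\end{equation}
When \eqref{partial} is subtracted from \eqref{full}, the terms with $n\leq R$ cancel, leaving
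\[
L(1,\chi_k)\Phi(k)=\sum_{R<n\leq U}\frac{w(n)\chi_k(n)}{n}+O(x^{-1/4+\varepsilon}),
\qquad
w(n)=\sum_{\substack{q\mid n\\ q>R}}\frac{\mu(q)q}{\varphi(q)}\ll n^{\varepsilon}.
\]
Here $w(n)$ does not depend on $k$, and $L(1,\chi_k)\gg x^{-\varepsilon}$ by Lemma~\ref{siegel}. Squaring and summing over $k$, we therefore get
\[
\sum_{k\leq x^2}|\Phi(k)|^2\ll x^{\varepsilon}\sum_{\substack{R<n_1,n_2\leq U\\ 2\nmid n_1n_2}}\frac1{n_1n_2}\left|\sum_{k\leq x^2}\left(\frac{k}{n_1n_2}\right)\right|+x^{3/2+\varepsilon}.
\]
If $n_1n_2=j^2$ is a square, then $j>R$ and we bound the inner sum by $x^2$. Otherwise the symbol is a non-principal character modulo $n_1n_2$, and Lemma~\ref{pv} applies. So the right-hand side is
\[
\ll x^{2+\varepsilon}\sum_{j>R}\frac{\tau(j^2)}{j^2}+x^{\varepsilon}\Bigg(\sum_{n\leq U}\frac{1}{\sqrt n}\Bigg)^2+x^{3/2+\varepsilon}\ll x^{7/4+\varepsilon}. \qedhere
\]
\end{proof}

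\section{The Remainder in Arithmetic Progressions}

\begin{lemma}\label{linear}
We have $\|F\|\ll x\log x$. Moreover, given $C>0$, every finite arithmetic progression $P$ satisfies
\[
\sum_{m\in P}F(m)\ll x^2(\log x)^{-C}.
\]
\end{lemma}

\begin{proof}
For square-free $q$ and $r$, the product $\lambda_q\lambda_r$ has mean $1/\varphi(q)$ if $q=r$, and mean $0$ otherwise. Thus \eqref{crt}, with modulus $\operatorname{lcm}(q,r)\leq R^2$, gives
\[
\sum_{m\leq N}\Lambda_R(m)^2=N\sum_{q\leq R}\frac{\mu^2(q)}{\varphi(q)}+O(R^4)\ll x^2\log x.
\]
Since $\Lambda(m)\leq\log m$, the first claim follows.

For the second, we may suppose that $P=\{a+dj:1\leq j\leq J\}$ lies in $[1,N]$, with $d\geq1$. If $d>(\log x)^{2C+2}$, then $J\ll x^2(\log x)^{-2C-2}$, and the bound $J^{1/2}\|F\|$ from Cauchy's inequality suffices.

Now let $d\leq(\log x)^{2C+2}$, so that $d\leq R$. The function $j\mapsto\lambda_p(a+dj)$ has mean $\lambda_p(a)$ if $p\mid d$, and mean $0$ otherwise. By \eqref{crt},
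\[
\sum_{m\in P}\Lambda_R(m)=J\sum_{q\mid d}\lambda_q(a)+O(R^2),
\]
and
\[
\sum_{q\mid d}\lambda_q(a)=\prod_{p\mid d}(1+\lambda_p(a))=\mathbf{1}_{(a,d)=1}\frac{d}{\varphi(d)}.
\]
By Lemma~\ref{sw}, the sum $\sum_{m\in P}\Lambda(m)$ has the same main term, with an error $O(x^2(\log x)^{-C})$.
\end{proof}

\section{The Remainder in Quadratic Progressions}

We now pass from arithmetic to quadratic progressions. This step has nothing to do with primes.

\begin{lemma}\label{quadratic}
Let $x^{-1/2}\leq\delta\leq1$. Suppose that $f:\intz\to\mathbb{R}$ vanishes outside $[1,2x^2]$, that $\|f\|\leq1$, and that
\begin{equation}\label{hyp}
\Bigg|\sum_{m\in P}f(m)\Bigg|\leq\frac{\delta^3x}{(\log x)^3}
\end{equation}
for every finite arithmetic progression $P$. Then
\[
\sum_{k\in\intz}\Bigg|\sum_{n\leq x}f(n^2+k)\Bigg|^2\ll\delta^{1/2}x^2.
\]
\end{lemma}

\begin{proof}
Put $H=\lceil\delta x\rceil$. The symbol $\avg$ denotes an average, in which $n,n'$ run over the integers in $[1,x]$ and $h,h_1,\dots,h_4$ over those in $[1,H]$. If $v_n$ $(n\in\intz)$ are numbers or vectors of norm at most $1$, then
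\begin{equation}\label{shift}
\avg_n v_{n+u}=\avg_n v_n+O(\delta)\qquad\text{for all integers } |u|\leq4H,
\end{equation}
because the two sums differ in at most $2|u|$ terms. Write
\[
f_t(k)=f(k+t),\qquad\gamma(t)=\langle f_t,f\rangle,
\]
so that $\langle f_s,f_t\rangle=\gamma(s-t)$ and $|\gamma(t)|\leq1$. We must show that $\|\avg_nf_{n^2}\|\ll\delta^{1/4}$. By \eqref{shift}, it is enough to prove that $V^4\ll\delta$, where $V=\|\avg_n\avg_hf_{(n+h)^2}\|$.

Two applications of Cauchy's inequality give
\begin{align*}
V^2\leq\avg_n\big\|\avg_hf_{(n+h)^2}\big\|^2
&=\big\langle\avg_{n,h_1,h_2}f_{(n+h_1)^2-(n+h_2)^2},\,f\big\rangle\\
&\leq\big\|\avg_{n,h_1,h_2}f_{(n+h_1)^2-(n+h_2)^2}\big\|.
\end{align*}
Squaring and expanding the norm, we obtain
\begin{equation}\label{fourth}
V^4\leq\avg_{h_1,\dots,h_4}\avg_{n,n'}\gamma(an+bn'+c),
\end{equation}
where $a=2(h_1-h_2)$, $b=2(h_4-h_3)$ and $c=h_1^2-h_2^2-h_3^2+h_4^2$. The quadruples with $ab=0$ contribute at most $2/H\leq2\delta$.

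Fix a quadruple with $ab\neq0$, and put $d=\gcd(|a|,|b|)$ and $\ell=\operatorname{lcm}(|a|,|b|)$. For each $1\leq j\leq\ell$, we can solve
\[
jd=au+bv
\]
in integers with $0\leq u<|b|$. As $jd\leq|ab|$, we then have $|v|\leq2|a|$. So $|u|,|v|\leq4H$, and \eqref{shift}, used in both $n$ and $n'$, shows that replacing $c$ by $c+jd$ changes the inner average in \eqref{fourth} by $O(\delta)$. Averaging over $j$, we get
\[
\avg_{n,n'}\gamma(an+bn'+c)=\avg_{n,n'}\frac1\ell\sum_{j\leq\ell}\gamma(an+bn'+c+jd)+O(\delta).
\]
The sum over $j$ runs along an arithmetic progression. Since $\sum_k|f(k)|\leq\sqrt2\,x$, the hypothesis \eqref{hyp} gives, for every $t$,
\[
\sum_{j\leq\ell}\gamma(t+jd)=\sum_kf(k)\sum_{j\leq\ell}f(k+t+jd)\ll\frac{\delta^3x^2}{(\log x)^3}.
\]
Each pair $(a,b)$ arises from at most $H^2$ of the $H^4$ quadruples. Hence
\[
V^4\ll\delta+\frac{\delta^3x^2}{H^2(\log x)^3}\sum_{1\leq a,b\leq2H}\frac1{\operatorname{lcm}(a,b)}.
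\]
Finally, $\operatorname{lcm}(a,b)$ is the product of $d$, $a/d$ and $b/d$, and these three numbers determine $a$ and $b$. The last sum is therefore at most $\big(\sum_{j\leq2H}1/j\big)^3\ll(\log x)^3$, and $V^4\ll\delta$.
\end{proof}

\section{Proof and Discussion of the Theorem}

Take $\delta=(\log x)^{-2B-4}$. By Lemma~\ref{linear} with $C=6B+15$, the function $f=F/(Kx\log x)$ satisfies the hypotheses of Lemma~\ref{quadratic} for a suitable absolute constant $K$ and all large $x$. Hence
\[
\sum_{k\in\intz}\Bigg|\sum_{n\leq x}F(n^2+k)\Bigg|^2\ll\delta^{1/2}x^4(\log x)^2=\frac{x^4}{(\log x)^B}.
\]
Together with \eqref{split} and Lemma~\ref{tail}, this yields
\begin{equation}\label{final}
\sum_{k\leq x^2}\Bigg|\sum_{n\leq x}\Lambda(n^2+k)-\sings(k)x\Bigg|^2\ll\frac{x^4}{(\log x)^B}+x^{15/4+\varepsilon}+x^3\ll\frac{x^4}{(\log x)^B}
\end{equation}
for every $B>0$. We replace $B$ by $A+B$, discard the terms with $k>y$ and use $x^2(\log x)^{-A}\leq y$. This gives \eqref{main} and proves the theorem. \qed

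\medskip

As in \cite{BZ1}, the use of Siegel's theorem makes the implied constant ineffective. We have not tried to reach the shorter ranges of $y$ in \cite{BZ2} and \cite{Zh}.

Only Lemma~\ref{sw} limits the saving in \eqref{final} to a power of the logarithm. Suppose that no Dirichlet $L$-function vanishes in $\Re s>15/16$. Then the error in Lemma~\ref{sw} is $O(N^{15/16+\varepsilon})$ for all $d\leq R$, and dividing the cases in Lemma~\ref{linear} at $d=R$ gives $\sum_{m\in P}F(m)\ll x^{15/8+\varepsilon}$. We may then take $\delta=x^{-1/24+\varepsilon}$, and the bound in \eqref{final} becomes $O(x^{4-1/48+\varepsilon})$. A zero-free half-plane of this strength has been announced in \cite{OAI}. The proof of the theorem makes no use of it.

\end{document}
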